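# Graphs with k pages are 2k-colourable for all large k

Claude

*Autonomous unpublished manuscript*

**Abstract.** Since the work of Bernhart and Kainen in 1979, the largest chromatic number of a graph of book thickness k has been known to be 2k, 2k+1 or 2k+2. We prove that it is 2k for all sufficiently large k. For large t, the same method shows that the largest chromatic number of a union of t outerplanar graphs is exactly 4t−1. It also lowers the upper bound for unions of t planar graphs from 6t to 6t−1.

## 1. Introduction

A graph is a *k-page graph* if its vertices can be placed on a circle and its edges, drawn as chords, can be split into k *pages* so that no two chords of one page cross. The least such k is its *book thickness*, or *stack number*. Let β(k) be the largest chromatic number of a k-page graph.

Bernhart and Kainen [2] showed that K₂ₖ is a k-page graph, and that a k-page graph on n ≥ 3 vertices has at most (k+1)n − 3k edges. Hence

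$$2k\le \beta(k)\le 2k+2 .$$

We have β(1) = 3, and β(2) = 4 by the four colour theorem. The problem of determining β(k) is discussed by Dujmović and Wood [3]; see also [10]. To my knowledge, neither bound has been improved for any k ≥ 3.

**Theorem 1.** For all sufficiently large k, every k-page graph is 2k-colourable. Thus β(k) = 2k.

Consequently, for large r, the complete graph has the least book thickness among all r-chromatic graphs.

The method also applies when the layers need not share a vertex order. By degeneracy, a union of t outerplanar graphs is 4t-colourable, and a union of t planar graphs is 6t-colourable. For t ≥ 3, the complete graph on 4t−1 vertices is a union of t outerplanar graphs [4], and the complete graph on 6t−2 vertices is a union of t planar graphs [1]. These are the best previous bounds I know of. The planar question is the t-layer form of Ringel's Earth–Moon problem [6].

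**Theorem 2.** Let t be sufficiently large.

- (a) Every union of t outerplanar graphs is (4t−1)-colourable. This is best possible.
- (b) Every union of t planar graphs is (6t−1)-colourable.

The thresholds for k and t are very large, and we do not compute them. Small values remain open, including the original Earth–Moon case t = 2. Part (b) leaves two possible answers, 6t−2 and 6t−1.

**Method.** We start from the idea behind Szeider's theorem on biplanar graphs of independence number two [11]. Enlarge every layer of a counterexample to a triangulation, allow the layers to share edges, and argue about the faces of this *exact union*.

Szeider refutes finitely many exact unions by computer. Here a colouring argument (Section 3) reduces the problem to almost complete subgraphs with few outgoing edges. In an exact union of pages, such a subgraph must occupy a bounded number of intervals of the circle (Lemma 7). Its faces then let us replace it by at most three chords.

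The potential function in Section 3 is in the spirit of Kostochka and Yancey [8]. Colouring almost complete subgraphs last follows Molloy and Reed [9].

## 2. Tools

Throughout, q is the number of colours and is sufficiently large. Asymptotic notation refers to q → ∞ and is uniform over all graphs. The notation Õ hides a fixed power of log q. Put

$$\delta=\tfrac1{100},\qquad j=\lceil\log^{11}q\rceil,\qquad \ell=\lceil\log^{12}q\rceil,\qquad D=\ell^3 .$$

We use Hall's theorem, the symmetric Lovász local lemma, and the following three results.

**Chernoff bound.** If ξ is a sum of independent indicator variables and y ≥ 6Eξ, then $\Pr(\xi\ge y)\le 2^{-y}$.

**Haxell's theorem [5].** If a graph has maximum degree at most d, where d ≥ 1, and its vertices are partitioned into classes of size at least 2d, then some independent set meets every class.

**Kelly–Postle theorem [7].** There is an ε > 0 such that the following holds for large q. Let every vertex of a graph have a list of q colours. Suppose that the graph is not colourable from these lists, but every proper induced subgraph is. If its clique number is at most ω, where ω ≤ q + 1 − log¹⁰(q+1), then its average degree is at least q + ε(q−ω) − 1.

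We need a version for lists of unequal sizes. Write $d_X(v)$ for the number of neighbours of v in X.

**Lemma 3.** Let H be a graph with no clique of size q−j. Let b: V(H) → {0,…,q}, and let L be a list assignment with |L(v)| ≥ q − b(v). If H is not L-colourable, then there is a nonempty X ⊆ V(H) such that $d_X(v)+b(v)\ge q$ for all v ∈ X, and

$$\sum_{v\in X}\bigl(d_X(v)+2b(v)\bigr)\ge (q+5)|X| .$$

*Proof.* We adapt the standard construction of bipartite graphs that are not q-choosable. Take independent vertices $z_1,\dots,z_q$ with pairwise disjoint lists of q new colours. For each colouring c of these vertices from their lists, add a copy $H_c$ of H. Join the copy of v to $z_1,\dots,z_{b(v)}$. Give it a list consisting of q − b(v) colours of L(v) and the colours $c(z_1),\dots,c(z_{b(v)})$.

The resulting graph has lists of size q and clique number at most q−j, and it is not colourable from its lists. Let H′ be a minimal non-colourable induced subgraph. Its minimum degree is at least q. By the Kelly–Postle theorem, its average degree is at least q + εj − 1 ≥ q + 5.

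Let $X_c=V(H')\cap V(H_c)$. Then

$$\sum_c\sum_{v\in X_c}\bigl(d_{X_c}(v)+2b(v)\bigr)\ge 2|E(H')|\ge (q+5)\sum_c|X_c| .$$

So some nonempty $X_c$ has the required properties. ∎

## 3. An extension theorem

This section uses no planarity. Let M be a loopless multigraph on a vertex set V, with underlying simple graph G. Let e(X) and e(X,X′) count the edges of M inside X and between X and X′, with multiplicity. Assume that σ ∈ {1,2} and that the following hold.

- **(H1)** 2e(V) < (q+σ)|V|.
- **(H2)** Every set of q+1 vertices contains at least q/5 non-adjacent pairs.

### 3.1 The set S and its blocks

Choose S ⊆ V minimising

$$\Phi(S)=2e(S)+(2-\delta)\,e(S,V\setminus S)-(q+\sigma)|S|,$$

and put T = V∖S. Since Φ(V) < 0 = Φ(∅), the set S is nonempty. For every X ⊆ S, the inequality Φ(S) ≤ Φ(S∖X) says that

$$2e(X)+(2-\delta)\,e(X,T)+\delta\, e(X,S\setminus X)\le (q+\sigma)|X| .\tag{1}$$

In particular, every vertex of S has degree O(q) and has at most 0.51q neighbours in T. We write $N_T(u)$ for the set of neighbours of u in T.

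A *near-clique* is a subset of S with at least q−ℓ vertices and at most $q^{0.6}$ non-adjacent pairs. Fix a maximal family of pairwise disjoint near-cliques, and call its members *blocks*.

Let K be a block. By (H2), |K| ≤ q. By (1), e(K,V∖K) = O(ℓq). We define two associated sets.

- The *core* $Q_K$ consists of the vertices of K with at most D neighbours outside K. Thus $|K\setminus Q_K|=O(q/\ell^2)$.
- The *hull* K⁺ consists of K and all vertices of S∖K with at most $q^{0.99}$ non-neighbours in $Q_K$.

Every vertex of K⁺ has q − o(q) neighbours in $Q_K$. Hence |K⁺∖K| = O(ℓ), and K⁺ contains no core vertex of another block.

The number of non-adjacent pairs in K⁺ is at most $q^{0.6}+O(\ell)(q^{0.99}+q/\ell^2+\ell)=o(q)$. So (H2) gives |K⁺| ≤ q. Define

$$s=s(K)=q+1-|K^+|\ge 1 .$$

Applying (1) to K⁺ gives

$$(2-\delta)\,e(K^+,T)+\delta\,e(K^+,S\setminus K^+)\le (s+\sigma)q+o(q).\tag{2}$$

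Let φ be a proper q-colouring of G[T]. A nonempty set $A\subseteq Q_K$ is *safe for φ* if

$$\Bigl|\bigcap_{u\in A}\varphi(N_T(u))\Bigr|\le s(K)-1 .$$

### 3.2 Extending a colouring of T

**Proposition 4.** For every block K, let $\mathcal A_K$ be a family of at least $q^{0.99}$ pairwise disjoint nonempty subsets of $Q_K$, each of size at most 3. Then one can select $A_K\in\mathcal A_K$ for every K so that the following holds. Every proper q-colouring of G[T] for which all the sets $A_K$ are safe extends to a proper q-colouring of G.

*Proof.*

**Step 1: tests and packs.** Fix a block K. By (2), the number of vertices of K⁺ with more than s neighbours in T is at most

$$\frac{(s+2)q+o(q)}{(2-\delta)(s+1)}\le 0.76q .$$

So at least q/5 vertices $u\in Q_K$ have $|N_T(u)|\le s$. Call these singletons {u} *weak seeds*, and call the members of $\mathcal A_K$ *strong seeds*.

A *test* is a set $B\subseteq Q_K$ of size at most D+3 that contains a specified seed, such that no vertex of S∖K⁺ is adjacent to all of B. It is weak or strong according to its seed.

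Tests of either kind can be found avoiding any given set of fewer than $q^{0.99}$ vertices. To see this, take a seed avoiding the set, and a vertex u of that seed. For each of the at most D neighbours x of u in S∖K⁺, add a non-neighbour of x in $Q_K$ outside the set. One exists because x ∉ K⁺.

A *pack* is a union of D+1 disjoint tests, one strong and D weak. It has size Õ(1). Greedily choose $\lceil q^{0.985}\rceil$ disjoint packs in each core.

Two packs from different blocks *conflict* if an edge joins them. Each pack conflicts with at most d = Õ(1) others. Split the packs of each block into groups of size 2d, discard the remainder, and apply Haxell's theorem. We retain at least $q^{0.98}$ packs in each block, with no conflicts among the retained packs.

**Step 2: choosing the packs.** For each block K, choose a retained pack $P_K$ uniformly and independently. Let $A_K$ be its strong seed. Put

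$$R_K=N(P_K)\cap (S\setminus K^+),$$

so that $|R_K|=\tilde O(1)$. We say that K *marks* the vertices of $R_K$. As there are no conflicts, no vertex of a chosen pack is marked.

Let W be the set of vertices of S that lie in no core. For x ∈ W, let m(x) be the number of neighbours of x in the union of the cores. Call x ∈ W *poor* if $m(x)<q^{1/2}$, and *rich* otherwise. We claim that the packs can be chosen so that:

- (a) every vertex is marked by at most $q^{0.025}$ blocks;
- (b) every block contains at most $q^{0.03}$ marked vertices;
- (c) for every z ∈ W, the closed neighbourhood N[z] contains at most $q^{0.53}$ marked poor vertices.

For Z ⊆ S, let ξ(Z) be the number of blocks that mark a vertex of Z. Let μ(Z) be the sum, over all blocks K, of the number of edges of G between $Q_K$ and Z∖K⁺. The packs of a block are disjoint, so $\mathbb E\,\xi(Z)\le\mu(Z)/q^{0.98}$. We consider the following bad events.

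| Z | μ(Z) | bad event |
|---|---|---|
| a single vertex of S | $O(q)$ | $\xi(Z)\ge q^{0.025}$ |
| a block | $O(\ell q)$ | $\xi(Z)\ge q^{0.025}$ |
| the poor vertices of N[z], for z ∈ W | $O(q^{3/2})$ | $\xi(Z)\ge q^{0.525}$ |

By the Chernoff bound, each bad event has probability at most $2^{-q^{0.025}}$. Each depends on the choices of $O(q^{3/2})$ blocks. Each block affects Õ(q²) events, since its core has Õ(q) neighbours and each vertex of S lies in O(q) of the sets Z.

By the local lemma, some choice avoids all the bad events. This choice satisfies (a)–(c), and we fix it.

**Step 3: colouring W.** Let φ be a proper q-colouring of G[T] for which every $A_K$ is safe. We extend it subject to an additional requirement:

(∗) For each K, every vertex of $R_K$ differs in colour from all other vertices of $R_K\cup(N(P_K)\cap T)$.

By (a), this imposes at most $q^{0.03}$ inequalities on each marked vertex. It imposes none on unmarked vertices of S.

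Let H be obtained from G[W] by making each set $R_K\cap W$ a clique. For x ∈ W, let b(x) count the vertices of T that are adjacent to x or must differ from x by (∗). Let L(x) consist of the colours not used on those vertices. Then b(x) ≤ q and |L(x)| ≥ q − b(x).

For X ⊆ W, let p(X) be the number of marked poor vertices in X. With degrees taken in H, inequality (1) gives

$$\sum_{x\in X}\Bigl(d_X(x)+(2-\delta)b(x)+\tfrac\delta2 m(x)\Bigr)\le (q+2)|X|+2q^{0.03}p(X).\tag{3}$$

Indeed, $e(X,S\setminus X)\ge\sum_{x\in X} m(x)$, and (∗) adds at most $2q^{0.03}$ to the term of a marked vertex. For a rich vertex, this addition is at most δm(x)/2.

We first show that H has no clique X of size q−j. Suppose it has one, and take z ∈ X. All but at most $q^{0.03}$ vertices of X lie in $N_G[z]$, so (c) gives $p(X)=O(q^{0.53})$. Now (3) gives $\sum_{x\in X}m(x)=O(jq)$.

It follows that X has $O(jq^{1/2})$ rich vertices, and hence $O(q^{0.53})$ marked vertices. So X contains $O(q^{0.56})$ pairs that are non-adjacent in G. Moreover, only O(j) vertices of X lie in blocks, since each such vertex has m(x) ≥ q/2. Deleting them leaves a near-clique disjoint from all blocks. This contradicts the maximality of the family of blocks.

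Now suppose that H is not L-colourable, and take X from Lemma 3. Each x ∈ X has at least $q-0.51q-q^{0.03}\ge q/3$ neighbours in G[X]. Double counting with (c) gives $p(X)\le 3q^{-0.47}|X|$. So (3) yields

$$\sum_{x\in X}\bigl(d_X(x)+(2-\delta)b(x)\bigr)\le (q+3)|X| .$$

Since $d_X(x)+b(x)\ge q$ for all x ∈ X, we get $(1-\delta)\sum_{x\in X} b(x)\le 3|X|$. Therefore $\sum_{x\in X}(d_X(x)+2b(x))\le(q+4)|X|$, contradicting Lemma 3.

So H is L-colourable, and we colour W accordingly.

**Step 4: colouring the marked core vertices.** We colour these greedily, respecting (∗). By (b), a marked vertex of $Q_K$ must avoid at most $|K\setminus Q_K|+D+2q^{0.03}=o(q)$ colours.

**Step 5: completing the cores.** Process the blocks in any order. For a block K, the uncoloured part of K⁺ is the set Q° of unmarked vertices of $Q_K$. It contains $P_K$.

Let Π be the set of colours not used on K⁺∖Q°. Then |Π| ≥ |Q°| + s − 1. Give each u ∈ Q° the list of colours of Π that do not appear on its neighbours outside K⁺. Each list has size at least |Π| − D.

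Suppose that a colour of Π is absent from the list of every vertex of a test B of $P_K$. Then every vertex of B has a neighbour of that colour in $R_K\cup(N(P_K)\cap T)$. If one of these neighbours lay in $R_K$, then by (∗) it would be adjacent to all of B, contrary to the definition of a test. So the colour lies in $\varphi(N_T(u))$ for every u ∈ B. There are at most s such colours for a weak test, and at most s−1 for the strong test.

We check Hall's condition for a nonempty set Z ⊆ Q°.

- If |Q°∖Z| > D, then a single list has at least |Z| colours.
- If 1 ≤ |Q°∖Z| ≤ D, then Z contains one of the D+1 tests. Its lists together contain at least |Π| − s ≥ |Z| colours.
- If Z = Q°, then Z contains the strong test. Its lists together contain at least |Π| − (s−1) ≥ |Z| colours.

So the vertices of Q° receive distinct colours from their lists. This completes the colouring of G. ∎

### 3.3 Hard blocks

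Call a block K *easy* if at least $q^{0.99}$ vertices of $Q_K$ have fewer than s(K) neighbours in T. For an easy block, we always let $\mathcal A_K$ consist of the singletons of these vertices. They are safe for every colouring of G[T]. Call all other blocks *hard*.

**Lemma 5.** Every hard block has s ≤ σ. Distinct hard blocks with s = σ have disjoint hulls.

*Proof.* A hard block has $e(Q_K,T)\ge s(q-o(q))$. So (2) gives (1 − δ − o(1))s ≤ σ + o(1), and hence s ≤ σ.

Let Y₁ and Y₂ be the hulls of two distinct hard blocks with s = σ. Put i = |Y₁∩Y₂| and y = |Y₁| + |Y₂|, so that i = O(ℓ) and y ≤ 2q. The two cores are disjoint, so applying (1) to Y₁∪Y₂ gives

$$(q-\sigma)y+(2-\delta)\,2\sigma q-o(q)\le (q+\sigma)(y-i).$$

Hence iq ≤ 2δσq + o(q), and so i = 0. ∎

## 4. Proof of Theorem 2

We treat both parts together. In (a), a *layer* is an outerplanar graph and q = 4t−1. In (b), a layer is a planar graph and q = 6t−1. Both kinds of layer are closed under taking minors, under disjoint unions, and under gluing at a single vertex.

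Let G = G₁ ∪ … ∪ Gₜ be a union of edge-disjoint layers that is not q-colourable and has as few vertices as possible. Take M = G and σ = 1.

A layer on n ≥ 3 vertices has at most 2n−3 edges in (a), and at most 3n−6 edges in (b). This gives (H1). It also shows that any union of t layers on q+1 vertices has at least

$$\binom{4t}{2}-t(8t-3)=t\qquad\text{or}\qquad\binom{6t}{2}-t(18t-6)=3t\tag{4}$$

non-adjacent pairs, respectively. This gives (H2).

Let K be a hard block. By Lemma 5 we have s = 1, so |K⁺| = q. Let U be the set of vertices of $Q_K$ with exactly one neighbour in T. By (2), e(K⁺,T) ≤ 1.006q. Since K is hard, |U| ≥ 0.99q.

Call a pair u, u′ ∈ U a *certificate* if their edges uy and u′y′ to T satisfy two conditions:

- y ≠ y′;
- both edges lie in one layer Gᵢ, and u and u′ lie in one component of Gᵢ[K⁺].

A certificate is safe for every colouring in which y and y′ have different colours.

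Let $\mathcal A_K$ be a maximal family of disjoint certificates, and suppose that $|\mathcal A_K|<q^{0.99}$. Deleting its vertices from U leaves a set U′ with |U′| ≥ 0.98q. For every i and every component C of Gᵢ[K⁺], all edges of Gᵢ from U′∩C to T end at one vertex.

Redirect all edges between U′ and T to a single new vertex x. Each graph Gᵢ[K⁺], together with its redirected edges, is still a layer, because it is obtained by gluing subgraphs of Gᵢ at x. We obtain a union of t layers on q+1 vertices with at most 0.02q + o(q) non-adjacent pairs. This contradicts (4), so $|\mathcal A_K|\ge q^{0.99}$.

Apply Proposition 4. For each hard block, the selected certificate gives a y–y′ path in one layer, with its interior in K⁺. These interiors are pairwise disjoint by Lemma 5.

Add each edge yy′ to the corresponding graph Gᵢ[T]. The result is a minor of Gᵢ, so it is a layer. By the minimality of G, the union of these new layers has a proper q-colouring. All selected sets are safe for this colouring, so it extends to G, a contradiction.

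Sharpness in (a) follows from [4]. ∎

## 5. Proof of Theorem 1

### 5.1 The exact union

Put q = 2k. Take a k-page graph that is not q-colourable and has as few vertices as possible. Regard its n vertices as the corners of a convex polygon.

Extend page i to a triangulation Δᵢ of this polygon, including the boundary cycle. The exact union G = Δ₁ ∪ … ∪ Δₖ is again a smallest counterexample.

Let M consist of one copy of the boundary cycle and, for each i, a separate copy of every diagonal of Δᵢ. Then M has n + k(n−3) edges, so (H1) holds with σ = 2. Any 2k+1 vertices contain at least

$$\binom{2k+1}{2}-\bigl((k+1)(2k+1)-3k\bigr)=k-1$$

non-adjacent pairs, so (H2) holds. We use the notation of Section 3.

For a hard block K, Lemma 5 gives s ∈ {1,2}. If s = 2, put $I_K=K^+$. If s = 1, let $I_K$ be the set of vertices of K⁺ that lie in no other hull. By Lemma 5, the sets $I_K$ are pairwise disjoint.

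A *certificate* for K is a nonempty set $A\subseteq Q_K$ of size at most 3, together with a set of *demands*. A demand consists of a page i and a chord yy′ between distinct vertices of T. We require the following.

- **(C1)** For each demand, Δᵢ contains a y–y′ path whose interior lies in $I_K$.
- **(C2)** Any two demanded chords in the same page share an end.
- **(C3)** A is safe for every colouring in which each demanded chord has ends of different colours.

**Proposition 6.** Every hard block has at least $q^{0.99}$ certificates whose sets A are pairwise disjoint.

*Proof of Theorem 1 from Proposition 6.* Apply Proposition 4 to select a set for every block. For each hard block, add the chords demanded by its selected certificate to the corresponding graphs Δᵢ[T].

We claim that no page acquires a crossing. Represent each added chord by its path from (C1), and each old edge by itself. Two crossing chords have four distinct ends, so by (C2) they do not come from the same certificate. Their representing paths are therefore vertex-disjoint paths in Δᵢ whose ends alternate around the circle. This is impossible, since Δᵢ has no crossings.

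We thus have a k-page graph on T that contains G[T]. Since S is nonempty, this graph has a proper q-colouring. By (C3), all selected sets are safe for it. So the colouring extends to G, a contradiction. ∎

It remains to prove Proposition 6.

### 5.2 The position of a hard block

*Assign* every edge of G that is a diagonal of the n-gon to one page i with Δᵢ containing it.

Fix a hard block K. Put Y = K⁺ and ν = |Y| = 2k+1−s. The vertices of Y span a convex polygon, the *Y-polygon*. A side of this polygon is a *gap* if the corresponding open arc of the circle contains a vertex of G. We say that such vertices lie *in* the gap. Every other side is an edge of every Δᵢ.

The diagonals of the Y-polygon that are assigned to page i cut it into *cells*. Let |f| be the number of sides of a cell f, and put

$$d_i=\sum_f(|f|-3).$$

The number of these diagonals is ν − 3 − dᵢ. All but o(k) of the ν(ν−3)/2 diagonals of the Y-polygon are edges of G. Hence

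$$\sum_{i=1}^k d_i=(s-1)k+o(k).\tag{5}$$

The next lemma is where the enlargement to triangulations is needed.

**Lemma 7.** The number g of gaps satisfies

$$(2-2\delta)\,e(Y,T)+\delta g(k-2)\le (s+2)q+4\delta(s-1)k+o(k).\tag{6}$$

In particular, g = O(1).

*Proof.* Call a gap uu′ *plain* in page i if its cell is a triangle uu′w in which uw and u′w are diagonals of the Y-polygon.

A gap can fail to be plain in two ways. First, its cell may have at least four sides. In page i, such cells have at most 4dᵢ sides in total. Second, its cell may be a triangle with two sides on the Y-polygon. For a given gap this happens in at most two pages, since the third side must be one of two specific diagonals. So there are at least g(k−2) − 4∑dᵢ plain gap–page pairs.

For a plain pair, Δᵢ triangulates the polygon formed by w, u, u′ and the vertices in the gap. Hence Δᵢ contains either the diagonal uu′ or a diagonal from w into the gap. Distinct plain pairs give distinct edges of M. These edges meet Y, and they are neither boundary edges nor diagonals of the Y-polygon.

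At least ν boundary edges also meet Y. So the number η of edges of M that meet Y satisfies

$$\eta\ge\binom{\nu}{2}-o(k)+g(k-2)-4\sum_i d_i .$$

For X = Y, the left side of (1) equals (2−δ)e(Y) + δη + (2−2δ)e(Y,T). Using $e(Y)\ge\binom\nu2-o(k)$ and (5), we obtain (6). ∎

Let F ⊆ Y consist of the ends of the gaps and the vertices of Y that lie in another hull. A vertex of the second kind has q − o(q) neighbours outside Y, whereas e(Y,V∖Y) = O(q) by (2). Together with Lemma 7, this gives |F| = O(1).

Call a page *regular* if no diagonal of the Y-polygon assigned to it has both ends in F. All but O(1) pages are regular.

Let Γᵢ be the graph on Y formed by the diagonals of the Y-polygon assigned to page i and the sides that are not gaps. Then Γᵢ ⊆ Δᵢ.

A *link* is an edge uy of G with u ∈ Y∖F and y ∈ T. It is a diagonal of the n-gon, so it is assigned to a page; we say that it lies in that page. Since Δᵢ has no crossings, we have:

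**(L)** If uy is a link in page i, then u is a vertex of the cell of page i bordering the gap in which y lies.

### 5.3 Proposition 6 when s = 2

Let U be the set of vertices of $Q_K\setminus F$ with exactly two neighbours in T. By (2), e(Y,T) ≤ 2.011q. Since K is hard, |U| ≥ 0.98q.

Suppose that A ⊆ U has at most three vertices, that it lies in one component of some Γᵢ, and that its links in page i reach three distinct vertices of T. Demand the triangle on these three vertices in page i. Conditions (C1) and (C2) clearly hold.

To check (C3), suppose that two colours both occur on $N_T(u)$ for every u ∈ A. Each of these neighbourhoods has size two, so only these two colours occur on the triangle. This is impossible if the triangle is properly coloured. So A is a certificate.

Take a maximal disjoint family of such sets A, and suppose that it has fewer than $q^{0.99}$ members. Deleting their vertices from U leaves a set U′ with |U′| ≥ 0.97q. There are thus at least 3.88k links at U′. By maximality:

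**(†)** For every i and every component C of Γᵢ, the page-i links at U′∩C reach at most two vertices of T.

We now bound the number of page-i links at U′.

Let f be a cell that has a gap among its sides. Deleting the gaps from the boundary of f leaves a collection of paths. These lie in distinct components of Γᵢ, because a line through f joining the midpoints of two gaps meets no edge of Γᵢ.

Call such a path J a *segment* if it contains $n_J\ge1$ vertices outside F. Let $a_f$ be the number of segments of f. The two ends of a segment lie in F, so

$$\sum_{J\text{ of }f}(n_J-1)\le |f|-3a_f=(|f|-3)-3(a_f-1).\tag{7}$$

Using (L), associate each page-i link uy at U′ with the segment that contains u in the cell bordering the gap of y. Suppose that the links associated with J reach $h_J$ vertices of T. These links are non-crossing chords between two disjoint arcs of the circle, so they form a forest. There are therefore at most $n_J-1+h_J$ of them.

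Let c be the number of components of Γᵢ that meet Y∖F. A vertex y ∈ T determines the cell f, and the segments of f lie in distinct components. Hence (†) gives $\sum_J h_J\le 2c$. By (7), the number of page-i links at U′ is at most

$$d_i-3\sum_{f:\,a_f\ge1}(a_f-1)+2c.\tag{8}$$

We always have c ≤ g+1, so (8) is at most dᵢ + O(1). In a regular page we claim that

$$c\le 1+\sum_{f:\,a_f\ge1}(a_f-1).\tag{9}$$

Start with the connected graph consisting of Γᵢ and all the gaps, and delete the gaps one cell at a time. Deleting the gaps of f splits one component into pieces, one for each boundary path of f.

A boundary path that is not a segment lies in F. By regularity, it consists of sides of the Y-polygon. Each of its vertices then has both of its polygon sides on f, and so is incident with no diagonal in Γᵢ. Such a path is therefore a whole component, and it does not meet Y∖F. This proves (9).

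By (9), the bound (8) is at most dᵢ + 2 in a regular page. Summing over all pages and using (5), we find at most 3k + o(k) links at U′. This contradicts the lower bound 3.88k. ∎

### 5.4 Proposition 6 when s = 1

Call page i *perfect* if it is regular and dᵢ = 0. By (5), all but o(k) pages are perfect. In a perfect page every cell is a triangle, and the following hold.

- **(P1)** Each vertex of T has at most one link in the page, and at most g vertices of Y have links in the page.
- **(P2)** Γᵢ − F is connected.

Property (P1) follows from (L), because the ends of each gap lie in F. For (P2), regularity implies that every cell has a vertex outside F, and that two cells sharing a diagonal share such a vertex. The vertices of a cell outside F are pairwise adjacent in Γᵢ, so (P2) follows.

By (L), at most dᵢ + g vertices of Y have links in any given page i. So only o(k) vertices of Y have links in pages that are not perfect.

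Let U consist of the vertices of $Q_K\setminus F$ that have at least one link and have all their links in perfect pages. Since K is hard, |U| = 2k − o(k). Partition U into U₁, U₂ and U₃, according as a vertex has one, two, or at least three links.

We use certificates of two types.

**Type 1.** The set A consists of two vertices of U₁ whose links lie in the same page. Demand the chord between their neighbours in T, in that page.

**Type 2.** The set A consists of a vertex w ∈ U₂ and, for each page i containing a link of w, one vertex uᵢ ∈ U₁ whose link uᵢxᵢ lies in page i. For each link wy in page i, demand the chord xᵢy in page i.

By (P1), each demanded chord has distinct ends. Condition (C1) follows from (P2), and (C2) is clear.

For (C3), we must show that no colour occurs on $N_T(u)$ for every u ∈ A. This is immediate for Type 1. For Type 2, such a colour would be the colour of every xᵢ. The demands then exclude it from both vertices of $N_T(w)$.

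Take a maximal disjoint family of certificates of these two types, and suppose that it has fewer than $q^{0.99}$ members. Delete their vertices from U₁, U₂ and U₃, and let n₁, n₂ and n₃ be the remaining sizes. Then n₁ + n₂ + n₃ = 2k − o(k).

No certificate of Type 1 remains. So the remaining vertices of U₁ have their links in distinct pages, and n₁ ≤ k. Also,

$$e(Y,T)\ge n_1+2n_2+3n_3= 3k+(k-n_1)+n_3-o(k).\tag{10}$$

On the other hand, (6) now reads

$$1.98\,e(Y,T)+0.01\,g(k-2)\le 6k+o(k).\tag{11}$$

Since e(Y,T) ≥ 3k − o(k), inequality (11) gives g ≤ 6. It also gives e(Y,T) ≤ 3.031k, so (10) yields (k − n₁) + n₃ ≤ 0.04k. In particular, n₂ ≥ 0.95k.

At most 0.04k pages contain no link at a remaining vertex of U₁. By (P1), at most 6 · 0.04k = 0.24k vertices of U have links in these pages. So some remaining vertex of U₂ has neither of its links in such a page. It yields a certificate of Type 2 disjoint from the chosen family, contradicting maximality. ∎

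This proves Proposition 6 and completes the proof of Theorem 1.
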